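\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\st}[2]{\par\smallskip(#1) {\it #2}\par\smallskip\noindent}
\newcommand{\thm}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\II}{\mathbf I}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sh}{\sharp}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The asymptotic involution module of an affine Weyl group}
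\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction and statement of results}

\sub{0.1}
Let $W$ be a Weyl group or an irreducible affine Weyl group, and let $*$ be an automorphism of its Coxeter graph with $*^2=1$. By the main theorem of Lusztig's paper \cite{L1}, the $*$-twisted involutions of $W$ index a basis of a module $\cM$ over the asymptotic Hecke algebra $J$. That theorem does not identify the module. For finite $W$ and $*=1$, a description by equivariant vector bundles is conjectured in \cite[2.5(e)]{L1}. None is proposed there for affine $W$.

In this paper we determine $\cM$, together with its basis, for every irreducible affine Weyl group, every $*$ and every two-sided cell (Theorem 0.6). The ring $J$ was described by Bezrukavnikov and Ostrik \cite{B,BO} in terms of the reductive centralizers $F$ of nilpotent elements for the dual group. We show that $\cM$ depends on only one further datum, an explicit group $\tilde F$ containing $F$ with index $2$.

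The idea of realizing an involution module as a modified Grothendieck group is due to Lusztig and Vogan, see \cite{LV1}, \cite[\S2]{L1} and, for general Coxeter groups, \cite{LV2}. The effect of inversion on the Satake category was studied in \cite{LY} and \cite[VI.12]{FS}. Square roots in a dual group twisted by the Chevalley involution also occur in Prasad's conjectures \cite{P}. Our main tools are Gaitsgory's central functor \cite{G} and the results of \cite{B,BO}.

\sub{0.2}
We recall the definitions of \cite{L1}. Let $S$ be the set of simple reflections, $l$ the length function and $a$ Lusztig's $a$-function. Let $\cD$ be the set of distinguished involutions and $(t_x)$ the basis of $J$, see \cite{L2}. Put $u=v^2$. Let $\mathfrak H$ be the Hecke algebra over $\Z[v,v^{-1}]$ with $(T_s+1)(T_s-u^2)=0$, and let $c_x=u^{-l(x)}\sum_yP_{y,x}(u^2)T_y$ be its Kazhdan--Lusztig basis.

Put $\II_*=\{w\in W;\,w^*=w^{-1}\}$. The $\mathfrak H$-module $M$ of \cite{LV1,L5} has a basis $(a_w)_{w\in\II_*}$. For $s\in S$ and $w\in\II_*$, the set $\langle s\rangle w\langle s^*\rangle$ contains exactly two elements $y<y'$ of $\II_*$. The operator $T_s+1$ takes $a_y,a_{y'}$ to $m(a_y+a_{y'}),m'(a_y+a_{y'})$ respectively, where
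\[
(m,m')=(1,u^2)\ \text{ if }sy\ne ys^*,\qquad (m,m')=(u+1,u^2-u)\ \text{ if }sy=ys^*.\tag{a}
\]
The bar operator of $M$ is semilinear for $v\mapsto v^{-1}$, fixes $a_1$ and commutes with the $c_s$. The element $A_w$ is the unique bar invariant element of the form $v^{-l(w)}(a_w+\sum_{y<w}p_ya_y)$ with $p_y\in\Z[u]$ of degree $<(l(w)-l(y))/2$.

Write $c_xA_w=\sum_{w'}f_{x,w,w'}A_{w'}$, and let $\beta_{x,w,w'}$ be the coefficient of $v^{2a(w')}$ in $f_{x,w,w'}$. It is zero unless $x,w,w'$ lie in one two-sided cell. The $J$-module $\cM$ has a $\Z$-basis $(\tau_w)_{w\in\II_*}$, and $t_x\tau_w=\sum_{w'}\beta_{x,w,w'}\tau_{w'}$.

\sub{0.3}
From now on $W$ is the affine Weyl group of an adjoint simple group $G$. Let $W_0$ be the finite Weyl group, $w_0$ its longest element, and $\hat W=W\rtimes\Omega$ the extended affine Weyl group. Every $*$ has the form $w^*=\omega\delta(w)\omega^{-1}$. Here $\delta$ is an automorphism of the Dynkin diagram of $G$ with $\delta^2=1$, and $\omega\in\Omega$ satisfies $\delta(\omega)=\omega^{-1}$.

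We fix $\delta$ and treat all $\omega$ at once. Put $\hat\II=\{w\in\hat W;\,\delta(w)=w^{-1}\}$. Then $w\mapsto w\omega$ is a bijection $\II_*\to\hat\II\cap W\omega$. Let $\hat M,\hat\cM$ be the direct sums over $\omega$ of the modules in 0.2, with their bases relabelled by $\hat\II$. An element $\omega'\in\Omega$ acts on these bases by $w\mapsto\omega'w\delta(\omega')^{-1}$. By transport of structure, $\hat M$ and $\hat\cM$ become modules over $\mathfrak H\rtimes\Omega$ and $\hat J=J\rtimes\Omega$. Thus $f_{x,w,w'}$ and $\beta_{x,w,w'}$ are defined for $x\in\hat W$ and $w,w'\in\hat\II$.

We have $\hat J=\oplus_c\hat J_c$ and $\hat\cM=\oplus_c\hat\cM_c$, where $c$ runs over the two-sided cells of $\hat W$. Since $c^{-1}=c$, we have $\hat\cM_c=0$ unless $\delta(c)=c$.

\sub{0.4}
Let $\check G$ be the dual group of $G$ over $\C$ and let $Z$ be its centre. We identify $\Omega$ with the character group of $Z$. Let $\be_i,\bff_i$ be Chevalley generators of the Lie algebra of $\check G$, and let $i\mapsto i'$ be the involution of the Dynkin diagram given by $-w_0\delta$. Define an involution $\theta$ of $\check G$ by
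\[
\theta(\be_i)=-\be_{i'},\qquad\theta(\bff_i)=-\bff_{i'},
\]
and put $\tilde G=\check G\rtimes\{1,\theta\}$.

By \cite[4.8]{L3}, a two-sided cell $c$ corresponds to a nilpotent orbit, hence to an $\mathfrak{sl}_2$-triple $(\be,\bh,\bff)$ for $\check G$. Let $F$ be the centralizer of this triple in $\check G$. Define
\[
F^-=\{g\in\check G\theta;\ \Ad(g)\be=-\be,\ \Ad(g)\bh=\bh,\ \Ad(g)\bff=-\bff\},\qquad\tilde F=F\sqcup F^-.
\]
We shall see that $F^-\ne\emptyset$ when $\delta(c)=c$. Then $\tilde F$ is a reductive group containing $F$ with index $2$.

\sub{0.5}
For $V\in\Rep F$ let $V^\sh=\C[F^-]\ot_{\C[F]}V$, where $\C[\ ]$ here denotes the linear span of a set. It is spanned by the elements $g\ot\xi$ with $g\in F^-$, $\xi\in V$. The action of $F$ on $V^{(2)}=V\ot V^\sh$ extends to $\tilde F$ by
\[
g\bigl(\xi\ot(g'\ot\xi')\bigr)=gg'\xi'\ot(g\ot\xi)\qquad(g,g'\in F^-).
\]
This is tensor induction, and it commutes with tensor products.

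Let $B$ be a finite dimensional semisimple algebra with an action of $F$. Then $B^{(2)}$ is an algebra with an action of $\tilde F$. We consider three semisimple categories:
\begin{itemize}
\item $\cC_0$, the $F$-equivariant $B$-bimodules, with product $\ot_B$;
\item $\cC_1$, the $F$-equivariant $B^{(2)}$-modules;
\item $\cC$, the $\tilde F$-equivariant $B^{(2)}$-modules.
\end{itemize}
For $V\in\cC_0$ and $U\in\cC$ put
\[
V\circ U=V^{(2)}\ot_{B^{(2)}}U\in\cC.
\]
Let $\bar K(\cC)$ be the quotient of $K(\cC)$ by the classes of objects induced from $\cC_1$. Then $\circ$ makes $\bar K(\cC)$ a $K(\cC_0)$-module. The simple objects of $\cC$ which stay simple in $\cC_1$ come in pairs $U,U\ot\epsilon$, where $\epsilon$ is the sign character of $\tilde F/F$. The two members of a pair have opposite classes, and choosing one from each pair gives a basis of $\bar K(\cC)$.

Suppose that $B$ is the algebra of functions on a finite $F$-set $Y$ and that $\tilde F=F\times\Z/2$. Then $\cC_0,\cC,\circ$ are the categories of vector bundles on $Y\times Y$ and the operation defined in \cite[2.1, 2.2]{L1}. A general $B$ amounts to a finite set with centrally extended points \cite[4.2]{BO}. Such extensions do occur for $\hat J_c$, see \cite{BDD}.

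\thm{Theorem 0.6}{Let $c$ be a two-sided cell of $\hat W$. There are a finite dimensional semisimple algebra $B$ with an action of $F/Z$ and a ring isomorphism $\phi:\hat J_c\to K(\cC_0)$, taking the $t_x$ to the classes of the simple objects $V_x$, with the following properties. For every $\delta$ with $\delta(c)=c$, the set $F^-$ is nonempty and there is an isomorphism of abelian groups $\psi:\hat\cM_c\to\bar K(\cC)$ such that:

{\rm(a)} $\psi(t_x\tau_w)=\phi(t_x)\circ\psi(\tau_w)$ for all $x\in c$, $w\in c\cap\hat\II$.

{\rm(b)} There is $U_0\in\cC_1$ such that $V\mapsto V\ot_BU_0$ is an equivalence $\cC_0\to\cC_1$, and $\psi(\tau_w)$ is the class of one of the two extensions $U_w\in\cC$ of $V_w\ot_BU_0$.

{\rm(c)} If $x\in W\omega$, then $Z$ acts on $V_x$ by the character $\omega$. If $w\in W\omega$, the same holds for $U_w$.}

The pair $(B,\phi)$ is that of \cite[Theorem 4]{BO}; the new assertions are those about $\hat\cM_c$. By (a) and (b),
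\[
\beta_{x,w,w'}=[V_x\circ U_w:U_{w'}]-[V_x\circ U_w:U_{w'}\ot\epsilon].
\]
By (c), the module $\cM$ of \cite{L1} for $*=\Ad(\omega)\delta$ is obtained by taking, in each $\bar K(\cC)$, the part on which $Z$ acts by $\omega$.

\sub{0.7}
For $\sigma\in F$ let $\cT_\sigma$ be the space of linear forms $t$ on $B$ such that $t(b'b)=t(\sigma^{-1}(b)b')$ for all $b,b'\in B$. It is a direct sum of lines, one for each $\sigma$-stable simple $B$-module. These spaces form a conjugation equivariant vector bundle $\cT$ on $F$. Define $\mathrm{sq}:F^-\to F$ by $\mathrm{sq}(g)=g^2$.

Let $c^0$ be the set of $x\in c$ which have minimal length in $W_0xW_0$. It contains a unique $d_0\in\cD$ (see \cite{LX}), and by \cite{B} it indexes the irreducible characters $\chi_x$ of $F$. Let $F^-_{\rm cpt}$ be the intersection of $F^-$ with a maximal compact subgroup of $\tilde F$, with its invariant measure of mass $1$.

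\thm{Theorem 0.8}{Assume that $\delta(c)=c$.

{\rm(a)} There are isomorphisms
\[
\C\ot\hat J_c\cong\Gamma(F,\End\cT)^F,\qquad\C\ot\hat\cM_c\cong\Gamma(F^-,\mathrm{sq}^*\cT)^F,
\]
under which the action becomes $(\xi m)(g)=\xi(g^2)m(g)$.

{\rm(b)} An element $w\in c^0$ lies in $\hat\II$ if and only if $\chi_w$ extends to a character of $\tilde F$. The extensions $\tilde\chi_w$ can be chosen so that, for $x\in c^0$ and $w,w'\in c^0\cap\hat\II$,
\[
\beta_{x,w,w'}=\int_{F^-_{\rm cpt}}\chi_x(g^2)\,\tilde\chi_w(g)\,\overline{\tilde\chi_{w'}(g)}\,dg.
\]}

The first isomorphism in (a) is a reformulation of \cite{BO}. By (b), $\beta_{x,d_0,d_0}$ is a twisted Frobenius--Schur indicator. Both theorems are proved in \S4.

\sub{0.9}
The elements $c_x,A_w$ and the function $a$ do not change when $W$ is replaced by a $*$-stable standard parabolic subgroup. Hence Theorem 0.6 also computes the $\beta_{x,w,w'}$ for $(W_0,\delta)$, in terms of $\tilde F$. It does not cover the nontrivial $*$ of the finite groups $B_2,G_2,F_4$. We do not discuss the conjecture \cite[2.5(e)]{L1}, which is phrased with a different, finite group. We also add nothing to what is known about $B$.

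\sub{0.10}{\it Notation.}
Representations are rational and finite dimensional, and $K$ denotes a Grothendieck group. For an $\mathfrak{sl}_2$-triple $(\be,\bh,\bff)$ we write $t\mapsto t^{\bh}$ for the cocharacter with derivative $\bh$, so that $\Ad(t^\bh)\be=t^2\be$. We put $z_0=(-1)^{\bh_0}\in Z$, where $\bh_0$ belongs to a principal triple.

\section*{1. Anti-involutions}

\sub{1.1}
An {\it anti-involution} of a $\C$-linear monoidal category $\cA$ consists of:
\begin{itemize}
\item a linear functor $\sh:\cA\to\cA$;
\item natural isomorphisms $\mu:\sh Y\ot\sh X\to\sh(X\ot Y)$ compatible with associativity;
\item a monoidal isomorphism $\iota:\sh\sh\to\mathrm{id}$ with $\sh(\iota_X)=\iota_{\sh X}$.
\end{itemize}
A monoidal functor $R$ {\it commutes with} $\sh$ if we are given an isomorphism $\sh R\cong R\sh$ compatible with $\mu$ and $\iota$.

Let $\cA^\sh$ be the category of pairs $(U,\kappa)$, where $\kappa:\sh U\to U$ satisfies $\kappa\,\sh(\kappa)=\iota_U$. We often omit $\kappa$. For $X\in\cA$, let $X\circ U$ be $X\ot U\ot\sh X$ with the isomorphism
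\[
\sh(X\ot U\ot\sh X)\cong\sh\sh X\ot\sh U\ot\sh X\xrightarrow{\ \iota\ot\kappa\ot1\ }X\ot U\ot\sh X.
\]
We have $(X\ot X')\circ U=X\circ(X'\circ U)$. The object $(X\oplus X')\circ U$ is the sum of $X\circ U$, $X'\circ U$ and a {\it traceless} object, that is, one of the form $P\oplus\sh P$ with $\kappa$ exchanging the summands.

Assume that $\cA$ is semisimple, with scalar endomorphisms of simple objects. As in \cite[2.2]{L1}, the quotient $\bar K(\cA^\sh)$ of $K(\cA^\sh)$ by the traceless objects is a $K(\cA)$-module. A basis is obtained by choosing one of the two possible $\kappa$ on each simple $U\cong\sh U$. The coordinates of an object in this basis are the traces of its $\kappa$ on the multiplicity spaces.

Let $\zeta$ be a monoidal automorphism of the identity functor such that $\zeta^2=1$ and $\sh(\zeta_X)=\zeta_{\sh X}$. Replacing $\iota$ by $\zeta\iota$ gives a new anti-involution, the {\it twist by} $\zeta$. Multiplying $\kappa$ by $\sqrt{-1}$ on the part where $\zeta=-1$ identifies the old group $\bar K$ with the new one. The definition of $X\circ U$ uses $\iota_X$ once. Moreover, if $\zeta$ is scalar on $X$ and on $U$, it acts on $X\circ U$ by the same scalar as on $U$. Therefore:

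\st{a}{Twisting by $\zeta$ multiplies the action of a simple object $X$ on $\bar K(\cA^\sh)$ by the sign $\zeta_X$.}

\sub{1.2}
Let $H$ be a linear algebraic group. An anti-involution of $\Rep H$ is {\it symmetric} if $\mu$ is compatible with the commutativity constraint. If $\tilde H=H\sqcup H^-$ contains $H$ with index $2$, then $V\mapsto V^\sh$ (defined as in 0.5) is a symmetric anti-involution, with
\[
\mu\bigl((g\ot\xi')\ot(g\ot\xi)\bigr)=g\ot(\xi\ot\xi'),\qquad\iota(g\ot g'\ot\xi)=gg'\xi.
\]
Setting $g\xi=\kappa(g\ot\xi)$ identifies $(\Rep H)^\sh$ with $\Rep\tilde H$, and $V\circ U$ with $V^{(2)}\ot U$. Conversely:

\st{a}{Every symmetric anti-involution of $\Rep H$ arises in this way from a group $\tilde H$.}
Indeed, let $o$ be the forgetful functor. Then $o\sh$ is also a fibre functor, so the tensor isomorphisms $g:o\to o\sh$ form an $H$-torsor $H^-$. For $\sigma\in H$ and $g,g'\in H^-$ put
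\[
(g\sigma)_V=g_V\sigma_V,\qquad(\sigma g)_V=\sigma_{\sh V}g_V,\qquad(gg')_V=o(\iota_V)g_{\sh V}g'_V.
\]
The identity $\sh(\iota_V)=\iota_{\sh V}$ gives associativity. The map $g\ot\xi\mapsto g_V(\xi)$ is the required isomorphism $V^\sh\to\sh V$.

The construction has the following functoriality.

\st{b}{Let $H\subset H_1$. Suppose that $\Rep H$ and $\Rep H_1$ have symmetric anti-involutions and that restriction commutes with $\sh$. Then $\tilde H\subset\tilde H_1$. Suppose also that $e\in\mathrm{Lie}\,H_1$ is centralized by $H$, and that for $V\in\Rep H_1$ the given isomorphism carries $\sh(e_V)$ to $e_{\sh V}$. Then $e$ is centralized by $\tilde H$.}
The inclusion is obtained by evaluating $g\in H^-$ on representations of $H_1$. Since $e_V$ is a morphism in $\Rep H$, naturality of $g$ gives $g_Ve_V=e_{\sh V}g_V$. This is the second assertion.

Let $z\in H$ be central in $\tilde H$, with $z^2=1$. Let $\tilde H\langle z\rangle$ be the group obtained from $\tilde H$ by changing the product of $g,g'\in H^-$ to $zgg'$. By the formula for $\iota$:

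\st{c}{The twist by $z$ of the anti-involution given by $\tilde H$ is the one given by $\tilde H\langle z\rangle$.}

\sub{1.3}
Let $\cJ$ be a semisimple rigid monoidal category with an anti-involution. We write its product by juxtaposition. Let $\mathbf 1=\oplus_d1_d$ be the decomposition of the unit into simple objects, and let $1_0$ be one of them, with $\sh1_0\cong1_0$. Assume that $1_0\cJ1_0=\Rep F$, with the anti-involution given by a group $\tilde F$.

Let $Q\in1_0\cJ$ satisfy $Q1_d\ne0$ for all $d$. Let $Q^\vee$ be its dual, with evaluation $\mathrm{ev}:Q^\vee Q\to\mathbf 1$. Then $B=QQ^\vee$ is an algebra in $\Rep F$. We show:

\st{a}{The algebra $B$ is semisimple. The functor $X\mapsto QXQ^\vee$ is a monoidal equivalence $\cJ\to\cC_0$. The functor $U\mapsto QU\sh Q$ is an equivalence $\cJ\to\cC_1$. It induces an equivalence $\cJ^\sh\to\cC$ which takes traceless objects to induced objects and is compatible with $\circ$.}
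The first part is the usual Morita argument, compare \cite[4.1, 4.2]{BO}. Since $Q1_d\ne0$, each component of $\mathrm{ev}$ is nonzero, so $\mathrm{ev}$ is a split surjection. Hence the exact functor $X\mapsto QXQ^\vee$ from $\cJ$ to $\Rep F$ is faithful. Its left adjoint is $X'\mapsto Q^\vee X'Q$, and the associated monad is $X'\mapsto BX'B$. By Beck's theorem we obtain an equivalence with $\cC_0$.

The map $\mathrm{ev}$ identifies $Q^\vee\ot_BQ$ with $\mathbf 1$, as one sees after multiplying by $Q$ on the left. So the equivalence is monoidal. The radical of $B$ is a subobject of $B$ in the semisimple category $\cC_0$. It therefore has a complementary ideal, and so is zero.

In the same way, $U\mapsto QU\sh Q$ is an equivalence from $\cJ$ to the $(B,\sh B)$-bimodules in $\Rep F$. Since $\mu$ reverses the factors, $\sh B$ is the algebra opposite to $B^\sh$. So these bimodules form $\cC_1$.

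This equivalence intertwines $\sh$ and $\iota$. It therefore identifies $\cJ^\sh$ with the category of pairs $(U',\kappa)$, where $U'$ is a $(B,\sh B)$-bimodule and $\kappa:\sh U'\to U'$ is a bimodule isomorphism with $\kappa\,\sh(\kappa)=\iota$. The formula $g\xi=\kappa(g\ot\xi)$ identifies such pairs with objects of $\cC$, and traceless pairs with induced objects. The resulting functor $\cJ^\sh\to\cC$ is $U\mapsto Q\circ U$.

Finally let $V=QXQ^\vee$ and $U'=Q\circ U$. The object $V^{(2)}\ot_{B^{(2)}}U'$ is $V\ot_BU'\ot_{\sh B}\sh V$, with the $\kappa$ that it inherits as a quotient of $(VQ)\circ U$. The map $VQ\to QX$ given by $\mathrm{ev}$ identifies this quotient with $(QX)\circ U=Q\circ(X\circ U)$. This proves (a).

\section*{2. Sheaves on the affine flag manifold}

\sub{2.1}
We take $G$ split and pinned over $\mathbf F_q$, and work over $\bar{\mathbf F}_q$ with $\ell$-adic sheaves. We identify $\bar{\mathbf Q}_\ell$ with $\C$ and ignore Tate twists except in 3.4.

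Let $I$ be the standard Iwahori subgroup of the loop group $LG$, and put $\cX=I\backslash LG/I$. Let $D$ be the $I$-equivariant derived category of $LG/I$, viewed as a category of complexes on $\cX$, with convolution $\star$. Its simple perverse sheaves are the $L_x$ with $x\in\hat W$. We lift $\delta$ to a pinned automorphism of $G$. The map $g\mapsto\delta(g)^{-1}$ defines a $t$-exact anti-involution $\sh$ of $D$, and $\sh L_x\cong L_{\delta(x)^{-1}}$.

Put $\cE_x=L_x[-l(x)]$. Call a complex {\it even} if it is a direct sum of even shifts of the $\cE_x$. Even complexes have cohomology sheaves in even degrees only, and they are stable under convolution. Their split Grothendieck ring embeds in $\mathfrak H\rtimes\Omega$ by $[\cE_x[-2i]]=u^{2i+l(x)}c_x$. For $w\in\hat\II$ let $\kappa_w:\sh\cE_w\to\cE_w$ be the isomorphism which is the identity of the constant sheaf on the stratum of $w$.

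In 2.2 and 2.3 we establish the affine form of the geometric description in \cite{LV1}; see also \cite{LY}. We give the argument because we need the exact signs.

\sub{2.2}
Let $(U,\kappa)\in D^\sh$ with $U$ even. The stratum of $y\in\hat W$ is the classifying stack of a connected group. So the cohomology sheaves of $U$ are constant on it, with fibres $H^i_y(U)$. If $y\in\hat\II$, then $\kappa$ acts on these fibres. Put
\[
\chi(U)=\sum_{y\in\hat\II}\sum_i\tr(\kappa,H^{2i}_y(U))\,u^ia_y\in\hat M.
\]
We show:

\st{a}{For every even $X$ we have $\chi(X\circ U)=[X]\chi(U)$.}
The function $\chi$ vanishes on traceless objects. So if (a) holds, for all $U$, for two of $X,X',X\oplus X'$, it holds for the third. Its validity is also preserved by convolution and by even shifts. It is clear for $X=\cE_\omega$, $\omega\in\Omega$. By induction on length it remains to treat $X=\cE_s$ with $s\in S$, where $[X]=T_s+1$.

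Put $s'=\delta(s)$. Let $\pi:\cX\to P_s\backslash LG/P_{s'}$ be the projection, where $P_s,P_{s'}$ are the minimal parahoric subgroups. The involution acts on both stacks, and $\cE_s\circ U=\pi^*\pi_*U$.

Let $y<y'$ be the two elements of $\hat\II$ in a stable double coset of $\langle s\rangle\times\langle s'\rangle$. The corresponding fibre of $\pi$ is $\mathbf P^1\times\mathbf P^1$. The involution acts on it, up to the action of a connected group, and exchanges the two rulings. If $sy\ne ys'$, the fibre consists of a point of type $y$, two affine lines which are exchanged, and an affine plane of type $y'$. If $sy=ys'$, it consists of a projective line of type $y$ and its complement, of type $y'$.

All these strata have compactly supported cohomology in even degrees only. The graded traces of the involution for the strata of types $y,y'$ are $1,u^2$ in the first case. In the second case they are $1+u$ and $(1+u^2)-(1+u)=u^2-u$. These are the numbers $m,m'$ of 0.2(a). By parity, the trace on the cohomology of the fibre with coefficients in $U$ is the sum of the contributions of the strata. So if $\chi(U)$ has coefficients $p,p'$ at $a_y,a_{y'}$, then $\chi(\cE_s\circ U)$ has coefficient $mp+m'p'$ at both. This proves (a).

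\sub{2.3}
Put $A'_w=v^{-l(w)}\chi(\cE_w,\kappa_w)$. For $U$ as in 2.2, let $n_{j,w}(U)$ be the trace of $\kappa$ on the multiplicity space of $L_w$ in ${}^pH^j(U)$, taken relative to $\kappa_w$. The perverse filtration of $U$ is preserved by $\kappa$, and it splits in $D$. Hence
\[
\chi(U)=\sum_{j,w}n_{j,w}(U)v^jA'_w.\tag{a}
\]

We claim that $A'_w=A_w$. The support conditions on $L_w$ give the degree bounds in 0.2. We prove bar invariance by induction on $l(w)$. It is clear if $l(w)=0$.

Otherwise choose $s$ with $sw<w$, and let $y<w$ be the other element of $\hat\II$ in $\langle s\rangle w\langle\delta(s)\rangle$. By 2.2(a) and (a),
\[
c_sA'_y=\sum_{w'\le w}g_{w'}A'_{w'},\qquad g_{w'}=\sum_jn_{j+l(y)+2,w'}(\pi^*\pi_*\cE_y)\,v^j,
\]
and $g_w\ne0$ by 0.2(a). Apply the relative hard Lefschetz theorem \cite{BBD} to $\pi$, $L_y$ and the relative anticanonical class. This class is invariant under the involution, so each $g_{w'}$ is invariant under $v\mapsto v^{-1}$. By induction $g_wA'_w$ is bar invariant, hence so is $A'_w$. The claim follows.

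Applying (a) and 2.2(a) to $\cE_x\circ\cE_w$, we obtain:

\st{b}{The coefficient of $v^j$ in $f_{x,w,w'}$ is $n_{j+2l(x)+l(w),w'}(\cE_x\circ\cE_w)$.}

\sub{2.4}
We fix a two-sided cell $c=\delta(c)$ and put $a=a(c)$. Consider the complexes built from the $L_x$ with $x$ in $c$ or in a lower cell, modulo those built from the lower cells. In this quotient the convolution of two perverse sheaves lies in perverse degrees $\le a$. For objects $X,X'$ concentrated in perverse degree $-a$ we put
\[
X\bullet X'={}^pH^{-a}(X\star X')[a].
\]
This is the truncated convolution of \cite{L4,B}, written after a shift by $a$. Both bracketings of a triple product equal the top perverse cohomology of the triple convolution. So the associativity constraint and the anti-involution $\sh$ are inherited from $D$, with no choice of signs.

Let $\cJ$ be the category of direct sums of the objects $\cL_x=L_x[a]$, $x\in c$. It is a semisimple monoidal category with unit $\oplus_{d\in\cD\cap c}\cL_d$, and $K(\cJ)=\hat J_c$ \cite{L4}. It is rigid \cite[5.1 and Theorem 4]{BO}. For $d,d'\in\cD\cap c$ we have $\cL_d\bullet\cJ\bullet\cL_{d'}\ne0$ \cite[2.4]{BO}.

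We have $\cL_x=\cE_x[l(x)+a]$. Let $\zeta$ be the automorphism of the identity of $\cJ$ which acts on $\cL_x$ by $(-1)^{l(x)+a}$. It is monoidal because $\cE_x\star\cE_y$ is even, and it commutes with $\sh$. We show:

\st{a}{For the twist by $\zeta$ of the anti-involution of $\cJ$, there is an isomorphism of $\hat J_c$-modules $\hat\cM_c\cong\bar K(\cJ^\sh)$ which takes $\tau_w$ to the class of $\cL_w$ with a suitable $\kappa$.}
We first use the untwisted anti-involution, and give $\cL_w$ the shift of $\kappa_w$. Reversing the factors of $\C[m]\ot\C[n]\ot\C[m]$ produces the Koszul sign $(-1)^{m^2+2mn}=(-1)^m$. Hence $\cL_x\circ\cL_w$, formed in $D$, is
\[
(\cE_x\circ\cE_w)[2l(x)+l(w)+3a]
\]
with its $\kappa$ multiplied by $(-1)^{l(x)+a}$. The product in $\cJ$ is the part of this complex in perverse degree $-a$, modulo lower cells. By 2.3(b) with $j=2a$, the coordinate of $\cL_{w'}$ in it is $(-1)^{l(x)+a}\beta_{x,w,w'}$. Now (a) follows from 1.1(a).

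\section*{3. The group $\tilde F$}

\sub{3.1}
Let $\cX_{\rm sph}=L^+G\backslash LG/L^+G$. By the geometric Satake equivalence we identify the perverse sheaves on $\cX_{\rm sph}$ with $\Rep\check G$. The map $g\mapsto\delta(g)^{-1}$ defines an anti-involution $\sh$ of this category. It takes the simple object of highest weight $\lambda$ to that of highest weight $-w_0\delta(\lambda)$.

This anti-involution is symmetric, compare \cite[VI.12]{FS}. Indeed, the commutativity constraint is defined by fusion on the Hecke stack with two moving points, and the involution acts on that stack. The constraint is then corrected by signs which depend on the parities of connected components, and $\sh$ preserves these parities. By 1.2(a) we obtain a group $G'$ containing $\check G$ with index $2$. Its other coset acts on $\check G$ through the outer class of $-w_0\delta$.

For $y\in\mathbf A^1$ consider triples $(\mathcal P,\mathcal P',\varphi)$. Here $\mathcal P,\mathcal P'$ are $G$-bundles on the formal neighbourhood of $\{0,y\}$, each with a Borel reduction at $0$, and $\varphi$ is an isomorphism between them away from $\{0,y\}$. These triples form a groupoid $\mathcal G$ over $\mathbf A^1$. Its fibre is $\cX$ at $0$ and $\cX_{\rm sph}\times\cX$ elsewhere. For $V\in\Rep\check G$ and $X\in D$, let $\Psi(V,X)\in D$ be the nearby cycles at $0$ of $V\boxtimes X$.

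Nearby cycles are $t$-exact. They commute with smooth pull-back, with proper push-forward and with external products \cite[5.1.1]{BB}. Applied to the convolution diagram of $\mathcal G$, this gives associative isomorphisms
\[
\Psi(V,X)\star\Psi(V',X')\cong\Psi(V\ot V',X\star X'),\qquad\Psi(\C,X)=X,\tag{a}
\]
compatible with monodromy. This is the construction of \cite{G}. The central functor is $\mathcal Z(V)=\Psi(V,L_1)$. Its monoidal and central structures are the special cases
\[
\mathcal Z(V)\star\mathcal Z(V')\cong\mathcal Z(V\ot V'),\qquad\mathcal Z(V)\star X\cong\Psi(V,X)\cong X\star\mathcal Z(V)
\]
of (a).

The map $(\mathcal P,\mathcal P',\varphi)\mapsto(\delta\mathcal P',\delta\mathcal P,\delta\varphi^{-1})$ is an involution of $\mathcal G$ over $\mathbf A^1$ which reverses composition. On the fibres it induces the involutions already defined. It maps the convolution diagram to itself, exchanging the two factors. The base change isomorphisms used in (a) are natural for isomorphisms of diagrams, and the K\"unneth isomorphism is symmetric in its two factors. Hence, by transport of structure:

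\st{b}{The monoidal functor $\Psi$ commutes with $\sh$, and the isomorphism $\sh\Psi(V,X)\cong\Psi(\sh V,\sh X)$ respects monodromy.}
The functor $\Psi(V,-)\cong\mathcal Z(V)\star-$ is $t$-exact and preserves the filtration by two-sided cells. So (a) and (b) also hold for $\bullet$.

\sub{3.2}
Put $1_0=\cL_{d_0}$ and $R(V)=\Psi(V,1_0)$, in the quotient category of 2.4. Let $\cA_0$ be the abelian category of subquotients of the objects $R(V)$. We use the following theorem of Bezrukavnikov (\cite[Theorems 1--3]{B}, restated in \cite[3.4]{BO}).

\st{a}{The product $\bullet$ makes $\cA_0$ a monoidal category with unit $1_0$. Its simple objects are the $\cL_x$ with $x\in c^0$, and its semisimple objects form $1_0\bullet\cJ\bullet1_0$. There are a group $H$ with $F\subset H\subset Z_{\check G}(\be)$ and a monoidal equivalence $\cA_0\cong\Rep H$. Under it, the monoidal functor $R$ becomes restriction from $\check G$ to $H$, and the logarithm of the monodromy becomes $\be$.}
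Here we have conjugated the data of \cite{B} so that the nilpotent element is $\be$ and the maximal reductive subgroup of its centralizer contained in $H$ is $F$.

Let $F'$ be the centralizer of $(\be,\bh,\bff)$ in $G'$. We show:

\st{b}{$F'$ contains $F$ with index $2$. The untwisted anti-involution of $1_0\bullet\cJ\bullet1_0=\Rep F$ is the one given by $F'$.}
Since $\delta$ preserves $W_0$ and $c$, we have $\delta(d_0)=d_0$. There is a unique isomorphism $\sh1_0\cong1_0$ compatible with $1_0\bullet1_0\cong1_0$. By uniqueness it is compatible with $\iota$. By 3.1(b), $\sh$ preserves $\cA_0$, and $R$ commutes with $\sh$, compatibly with monodromy.

The anti-involution of $\cA_0=\Rep H$ is symmetric. Indeed, the required identity between $\mu$ and the commutativity constraint holds on objects $R(V),R(V')$, because $R$ is restriction and $\sh$ is symmetric on $\Rep\check G$. By naturality and exactness it then holds on their subquotients. So 1.2(a),(b) give a group $\tilde H\subset Z_{G'}(\be)$ which meets both cosets of $\check G$ and satisfies $\tilde H\cap\check G=H$.

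Let $N$ be the unipotent radical of $Z_{\check G}(\be)$. By Kostant's theorem, $N$ acts simply transitively on the $\mathfrak{sl}_2$-triples containing $\be$. Hence $Z_{G'}(\be)=F'\ltimes N$. As $F\subset H$, the projection $\tilde H\to F'$ is surjective with kernel $H\cap N$. The semisimple representations of $H$ are those trivial on $H\cap N$. This proves (b).

\sub{3.3}
We now identify $G'$.

\st{a}{We have $G'=\check G\rtimes\{1,\theta_1\}$, where $\theta_1$ acts by $\be_i\mapsto\be_{i'}$, $\bff_i\mapsto\bff_{i'}$.}
Apply 3.2(b) to the cell $c=\Omega$. Here $a=0$, the triple is principal, $F=Z$, and $L_\omega$ corresponds to the character $\omega$. Let $g\in F'-Z$.

Let $\omega$ be a character trivial on the subgroup $Z_1=\{z\,gzg^{-1};\,z\in Z\}$. This means that $\omega\ot\sh\omega$ is trivial, that is, $\delta(\omega)=\omega$. By 2.2(a) we then have $L_\omega\circ(L_1,\kappa_1)\cong(L_1,\kappa_1)$. By 1.2, the representation $\omega^{(2)}$ of $F'$ is therefore trivial. As $g$ acts on it by $\omega(g^2)$, we get $\omega(g^2)=1$.

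It follows that $g^2\in Z_1$. If $g^2=z\,gzg^{-1}$, then $\theta_1=z^{-1}g$ has square $1$. It fixes a principal triple, hence preserves a pinning, and its outer class is $-w_0\delta$. After conjugating $\theta_1$ by an element of $\check G$, we obtain (a).

\sub{3.4}
We return to an arbitrary $c=\delta(c)$ and show:

\st{a}{On $1_0\bullet\cJ\bullet1_0=\Rep F$, the automorphism $\zeta$ is the action of $z_0(-1)^\bh$.}
Let $V\in\Rep\check G$ be simple and let $n$ be the dimension of its support in the affine Grassmannian. Then $z_0$ acts on $V$ by $(-1)^n$. Give $V$ and the $L_x$ their standard Weil structures, of weights $n$ and $l(x)$.

Let $P_i$ be the graded pieces of the monodromy filtration of $P=\Psi(V,L_{d_0})$. By Gabber's theorem \cite[5.1.2]{BB}, $P_i$ is pure of weight $n+l(d_0)+i$. Hence $P_i=\oplus_xP_{i,x}\ot L_x$, where the eigenvalues of Frobenius on $P_{i,x}$ have absolute value $q^{(n+l(d_0)+i-l(x))/2}$.

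By \cite{G}, the trace function of $\mathcal Z(V)$ over $\mathbf F_{q^r}$ is $(-1)^nq^{rn/2}$ times Bernstein's central element attached to $V$. Its values are Laurent polynomials in $q^r$ which do not depend on $r$. The same is then true of the trace function of $P=\mathcal Z(V)\star L_{d_0}$, and of its coordinates in the basis of trace functions of the $L_x$.

Thus $\sum_i\tr(\mathrm{Fr}^r,P_{i,x})$ is a fixed Laurent polynomial evaluated at $q^r$, for all $r\ge1$. The sequences $(\alpha^r)_{r\ge1}$ are linearly independent for distinct $\alpha\ne0$, and the eigenvalues enter this sum with positive multiplicities. So every eigenvalue is an integral power of $q$. Since $l(d_0)\equiv a\pmod 2$, we conclude that
\[
P_{i,x}\ne0\ \Longrightarrow\ l(x)+a\equiv n+i\pmod2.
\]

Passage to the quotient category is exact, so it preserves the monodromy filtration. By 3.2(a), the image of $P_i$ is, as a representation of $F$, the eigenspace of $\bh$ in $V$ with eigenvalue $\pm i$. On that eigenspace $z_0(-1)^\bh$ acts by $(-1)^{n+i}$. Every irreducible representation of $F$ occurs in such an eigenspace for some $V$. This proves (a).

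\sub{3.5}
We can now prove:

\st{a}{$F^-$ is nonempty. The twist by $\zeta$ of the anti-involution of $1_0\bullet\cJ\bullet1_0=\Rep F$ is the one given by the group $\tilde F$ of 0.4.}
By 3.2(b), 3.4(a) and 1.2(c), this twist is given by $F'\langle z_0\rangle\langle(-1)^\bh\rangle$.

Take $\bh_0$ adapted to the pinning. In $G'\langle z_0\rangle$, the element $(\sqrt{-1})^{\bh_0}\theta_1$ has square $z_0^2=1$ and acts on $\check G$ as $\theta$. Hence $G'\langle z_0\rangle=\tilde G$, and $F'\langle z_0\rangle$ is the centralizer of $(\be,\bh,\bff)$ in $\tilde G$.

The element $(\sqrt{-1})^\bh$ commutes with this centralizer, has square $(-1)^\bh$, and takes $(\be,\bh,\bff)$ to $(-\be,\bh,-\bff)$. Multiplication by it on the nontrivial coset therefore gives an isomorphism $F'\langle z_0\rangle\langle(-1)^\bh\rangle\to\tilde F$ which is the identity on $F$. This proves (a).

\section*{4. Proof of Theorems 0.6 and 0.8}

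\sub{4.1}
Let $V$ be a simple representation of $\check G$ with central character $\omega$. Then $\mathcal Z(V)$ is supported on the component of $LG/I$ indexed by $\omega$. So for $x\in c^0\cap W\omega$, the group $Z$ acts by $\omega$ on the representation of $F$ given by $\cL_x$. Every $\omega$ occurs, since $Z\subset F$.

For each $d\in\cD\cap c$ choose a simple object of $1_0\bullet\cJ\bullet\cL_d$. Multiplying it on the left by a suitable nonzero object of $\Rep F$, we obtain a nonzero object supported on the neutral component. Let $Q$ be the direct sum of these objects. Put $B=Q\bullet Q^\vee$, and let $\phi$ be induced by $X\mapsto Q\bullet X\bullet Q^\vee$. These choices do not involve $\delta$, and $Z$ acts trivially on $B$.

Give $\cJ$ the anti-involution twisted by $\zeta$. By 2.4 and 3.5(a), the hypotheses of 1.3 hold with the group $\tilde F$ of 0.4. Composing the isomorphisms in 2.4(a) and 1.3(a), we obtain $\psi:\hat\cM_c\to\bar K(\cC)$ satisfying 0.6(a).

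Statement 0.6(b) holds with $U_0=Q\bullet\sh Q$, because
\[
(Q\bullet X\bullet Q^\vee)\ot_BU_0=Q\bullet X\bullet\sh Q.
\]
Statement 0.6(c) follows from the first paragraph, since $Q$, $Q^\vee$ and $\sh Q$ are supported on the neutral component. Theorem 0.6 is proved.

By 2.4(a), 3.5(a) and 1.2, the span of the $\tau_w$ with $w\in c^0\cap\hat\II$ is the quotient of $K(\Rep\tilde F)$ by the induced representations. For $x\in c^0$, the element $t_x$ acts on it as multiplication by the tensor induction of $\chi_x$, whose character at $g\in F^-$ is $\chi_x(g^2)$. The orthogonality relations now give 0.8(b).

\sub{4.2}
We prove 0.8(a). Let a reductive group $L$ act on a finite dimensional semisimple algebra $A$, and define the bundle $\cT^A$ on $L$ as in 0.7.

Fix $g\in L$. Let $E$ be an $A$-module with an invertible operator $g$ such that $gb=g(b)g$ for $b\in A$. Then $t_E(b)=\tr(gb,E)$ defines an element $t_E\in\cT^A_g$. Taking for $E$ the $g$-stable simple modules, with one such operator on each, we get a basis of $\cT_g^A$.

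An equivariant $A$-bimodule $V$ acts on $\cT^A_g$ by $t_E\mapsto t_{V\ot_AE}$. We take this as the definition on the basis. It then holds for all $E$, because only the $g$-stable isotypic components of $E$ contribute to either trace.

Equivariant $A$-modules are the comodules over the coalgebra $\mathcal O(L)\ot A^*$, which is therefore cosemisimple. Its cocommutative elements are the functions of $gb$ which satisfy the trace identity. These are exactly the invariant sections of $\cT^A$. So the characters $g\mapsto t_U$ of the simple equivariant modules $U$ form a basis of $\Gamma(L,\cT^A)^L$.

First take $L=F$ and $A=B\ot B^{\rm op}$. Then $\cT^A=\End\cT$, and the character of a bimodule is the operator by which it acts on $\cT$. One checks this at each $\sigma\in F$ on the bimodules $E\ot E'^*$, with $E,E'$ simple and $\sigma$-stable. This gives the first isomorphism in 0.8(a).

Next take $L=\tilde F$ and $A=B^{(2)}$. The characters of the induced modules span the invariant sections which vanish on $F^-$. Also, $g$ acts trivially on $\cT^A_g$, so an $F$-invariant section over $F^-$ is $\tilde F$-invariant. Hence
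\[
\C\ot\bar K(\cC)=\Gamma(F^-,\cT^A)^F.
\]

Let $g\in F^-$ and $\sigma=g^2$. Identify $B^\sh$ with $B$ by $g\ot b\mapsto b$. Then $g$ acts on $A=B\ot B$ by $b\ot b'\mapsto\sigma(b')\ot b$. For a $B$-module $E$ with a compatible operator $\sigma$, let $g$ act on $E\ot E$ by $\xi\ot\xi'\mapsto\sigma\xi'\ot\xi$. Then
\[
\tr(g(b\ot1),E\ot E)=\tr(\sigma b,E).
\]
The $g$-stable simple $A$-modules are the $E\ot E$ with $E$ simple and $\sigma$-stable. So restriction to $B\ot1$ is an isomorphism $\cT^A_g\to\cT_{g^2}$, taking $t_{E\ot E}$ to $t_E$. These maps form an equivariant isomorphism $\cT^A|_{F^-}\cong\mathrm{sq}^*\cT$. It carries the action of $V^{(2)}$ to that of $V$, because
\[
V^{(2)}\ot_A(E\ot E)=(V\ot_BE)\ot(V\ot_BE).
\]
Together with Theorem 0.6, this proves 0.8(a).

\sub{4.3}
We end with an example showing that the signs in the definition of $F^-$ are needed. Let $W$ be of type $\tilde A_2$, let $\delta=1$, and let $c$ be the cell with $a=1$. Then $\check G=SL_3$, the element $\be$ has Jordan type $(2,1)$, and $F\cong\C^*$.

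The elements of $\check G\theta$ which centralize the triple invert $F$ and have square $(-1)^\bh\ne1$. The elements of $F^-$ have square $1$. So $\tilde F\cong O_2(\C)$, and 0.8(b) gives $t_x\tau_{d_0}=\tau_{d_0}$ for all $x\in c^0$.

This agrees with a direct computation. For $s\ne s'$ in $S$, formula 0.2(a) gives $c_sA_{s'}=A_{ss's}+A_s$, and hence $t_{ss'}\tau_{s'}=\tau_s$. Using the centralizer of the triple in place of $\tilde F$ would give $t_x\tau_{d_0}=-\tau_{d_0}$ when $\chi_x$ generates the character group of $F$. Using $F\times\Z/2$, which is the literal analogue of \cite[2.5(e)]{L1}, would give a module of infinite rank, whereas $c$ contains only three involutions.

\end{document}
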